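\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\G}{\overline\Gamma}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Endpoint maximum estimates]{Endpoint maximum estimates for arbitrary classes\\ of uniformly elliptic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact class of positive definite coefficient matrices, we find the largest rearrangement invariant space in which the Aleksandrov--Bakelman--Pucci estimate holds. It is a Lorentz space $L^{P,1}$, with a logarithmic correction in one borderline case. The estimate holds on all open sets of finite volume and for continuous functions in the critical Sobolev class. This gives the endpoint forms of Pucci's conjecture and of the theorem of Chen, Trudinger and Wang for prescribed eigenvalue bounds. We also compute the critical exponent of every rotation invariant class in dimension three.
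\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\cA$ be a nonempty compact set of positive definite symmetric $n\times n$ matrices. An \emph{$\cA$-field} on an open set $\Omega\subset\R^n$ is a measurable map $A:\Omega\to\cA$. It defines the operator $L_Au=A:D^2u$. We ask for the largest rearrangement invariant space $X$ such that
\begin{equation}\label{eqmax}
 \sup_\Omega u\leq\sup_{\partial\Omega}u^++C\norm{(L_Au)^-}_{X}
\end{equation}
holds with one constant for all $\cA$-fields. The two classical examples are
\[
 \mathcal T_\delta=\{A:\tr A=1,\ A\geq\delta I\}\quad(0<\delta\leq1/n),
 \qquad
 \mathcal E_\rho=\{A:I\leq A\leq\rho I\}\quad(\rho\geq1).
\]

The Aleksandrov--Bakelman--Pucci estimate is the case $X=L^n$; see \cite{GT}. Fabes and Stroock \cite{FS} lowered the exponent below $n$. Pucci \cite{Pucci} conjectured that for $\mathcal T_\delta$ one may take $X=L^p$ whenever $p>\max\{n/2,n[1-(n-1)\delta]\}$. Astala, Iwaniec and Martin \cite{AIM} proved this in the plane, and partial results in higher dimensions are in \cite{KT,T20}. The full conjecture was proved recently by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}; a third proof is reported in \cite{CTW}. The paper \cite{CTW} also finds the sharp range $p>P_n(\rho)$ for $\mathcal E_\rho$, and shows that for $n\geq3$ both estimates fail in $L^p$ at the threshold.

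We know of no estimate at the threshold itself for these classes when $n\geq3$, apart from the Laplacian. In the plane, borderline results for $\mathcal E_\rho$ belong to quasiconformal theory \cite{Astala,PV,AIM}. Memana, Trudinger and Yung \cite{MTY} proved a weighted planar estimate at the critical exponent, with a weight that degenerates at the extremal matrices.

Our answer depends on two numbers. Say that \emph{the maximum principle holds in $W^{2,p}$} if every $u\in W^{2,p}(B_1)\cap C(\overline{B_1})$ with $L_Au\geq0$ for some $\cA$-field attains its maximum on $\partial B_1$. Let $\kappa=\kappa(\cA)$ be the infimum of such $p\geq1$, so that $\kappa\leq n$. Let $-\alpha$ be the degree of homogeneity of the fundamental solution of the maximal operator of $\cA$, with $\alpha=0$ when that solution is logarithmic; see Section~\ref{secprelim}. We will show that $\alpha\geq0$ if $\kappa=n/2$. Set
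\[
 P=\max\Big\{\kappa,\frac n2\Big\},\qquad
 \gamma=\begin{cases}
 0,&\kappa\ne n/2,\\
 1-2/n,&\kappa=n/2,\ \alpha>0,\\
 1,&\kappa=n/2,\ \alpha=0,
 \end{cases}
 \qquad
 \psi(s)=s^{1/P-1}\log^\gamma\frac es .
\]
With $f^*$ the decreasing rearrangement of $|f|$, define
\[
 \norm f_{X(\Omega)}=\int_0^1f^*(|\Omega|s)\,\psi(s)\,ds .
\]
Thus $X=L^{P,1}$ unless $\kappa=n/2$.

\begin{theorem}\label{Thm1}
Let $\Omega$ be an open set of finite volume and $A$ an $\cA$-field. If $u\in W^{2,\kappa}_{\loc}(\Omega)\cap C(\overline\Omega)$ is bounded above, then
\begin{equation}\label{eqmain}
 \sup_\Omega u\leq\sup_{\partial\Omega}u^+
 +C|\Omega|^{2/n}\norm{(L_Au)^-}_{X(\Omega)},
\end{equation}
where $C$ depends only on $n$ and $\cA$.
\end{theorem}

The Sobolev exponent $\kappa$ cannot be lowered, by its definition. The norm cannot be weakened either.

\begin{theorem}\label{Thm2}
There is $c=c(n,\cA)>0$ with the following property. For every bounded function $f$ on $B_1$, there are an $\cA$-field $A$ and $u\in W^{2,n}(B_1)\cap C(\overline{B_1})$, vanishing on $\partial B_1$, such that
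\[
 ((L_Au)^-)^*\leq f^*,\qquad u(0)\geq c\norm f_{X(B_1)}.
\]
Hence every rearrangement invariant Banach function space on $B_1$ in which \eqref{eqmax} holds is contained in $X(B_1)$.
\end{theorem}

Next we make the space explicit. For $a>0$ and $1\leq m<d$, let $K_{d,m}(a)$ be the $m\times m$ matrix
\begin{equation}\label{eqK}
 (K_{d,m}(a)h)_j=\frac{d-j}{1+a}(h_j-h_{j+1})+\frac{ja}{1+a}(h_j-h_{j-1}),
 \qquad 0\leq j<m,
\end{equation}
where $h_m=0$. As in \cite{CTW}, let $\kappa_{d,m}(\rho)$ be its smallest eigenvalue at $a=(d-m)/(m\rho)$.

\begin{theorem}\label{Thm3}
Let $n\geq3$.
\begin{itemize}
\item[(i)] For $\mathcal T_\delta$ we have $\kappa=n[1-(n-1)\delta]$. If $\kappa=n/2$, then $\gamma=1$.
\item[(ii)] For $\mathcal E_\rho$ we have $\kappa=\max_{1\leq m<d\leq n}\kappa_{d,m}(\rho)$. If $\kappa=n/2$, then $\gamma=1$ when $\rho=n-1$, and $\gamma=1-2/n$ otherwise.
\end{itemize}
\end{theorem}

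Call $\cA$ \emph{rotation invariant} if it is preserved by orthogonal conjugation.

\begin{theorem}\label{Thm4}
Let $n=3$ and let $\cA$ be rotation invariant. Then $\kappa$ is the largest $p\in[1,3)$ such that
\begin{equation}\label{eqthree}
 (3-p)(a_1+a_2)\geq(p-1)a_3+\sqrt{8(3-p)a_1a_2/p}
\end{equation}
holds for the eigenvalues $a_1,a_2,a_3$ of some $A\in\cA$, taken in some order.
\end{theorem}

For the classes in Theorem~\ref{Thm3}, $P$ is the threshold of \cite{CTW}. Since $L^p\subset X$ for every $p>P$, estimate \eqref{eqmain} strengthens Theorems~1.1 and~1.2 and Corollary~9.1 of that paper, and it does so for a larger class of functions $u$. For smooth coefficients and $\kappa\neq n/2$, it says that Green's function is bounded in $L^{P/(P-1),\infty}$, uniformly in the pole and the coefficients. Theorems~\ref{Thm1} and~\ref{Thm2} also show that, for $n\geq3$, the best $L^p$ constant on the unit ball is comparable to $\norm\psi_{L^{p/(p-1)}(0,1)}$. It therefore has exact order $(p-P)^{1/P-1-\gamma}$ as $p\downarrow P$.

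Theorems~\ref{Thm1} and~\ref{Thm2} need neither symmetry of $\cA$ nor the value of $\kappa$. For a general class we characterize $\kappa$ variationally, in Proposition~\ref{propkappa}, but we do not obtain a closed formula. The upper bounds for $\kappa$ in Theorems~\ref{Thm3} and~\ref{Thm4} rely on the Hessian integral inequality of \cite{CTW}.

The proofs proceed in four steps.
\begin{enumerate}
\item Consider the $L^p$ norm of the largest eigenvalue of a Hessian with mean $I$, taken over the set where the minimal operator is nonnegative. If this norm is ever less than one, inserting the configuration into itself drives it to zero, and the maximum principle fails. Otherwise it is at least one. This lower bound is independent of $p$, so it survives at $p=\kappa$.

\item Apply the bound to the extremal potential of a set $E$. Only the Hessian on $E$ enters, and Caffarelli's estimate at any large exponent controls it. This gives the power $|E|^{1/\kappa}$. A sum over concentric balls gives Theorem~\ref{Thm1}.

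\item The concentration of adjoint solutions is submultiplicative, which gives the reverse bound. It also forces an operator that is extremal for sets of one size to be extremal for all larger sizes. This gives Theorem~\ref{Thm2}.

\item Bound $\kappa$ from above by the function $Q_{n,k,p}$ of \cite{CTW}, and from below by Euler's identity for a rank-one convex envelope.
\end{enumerate}

Several ingredients come from earlier work. Repeating a microstructure inside itself is the mechanism of the constructions in \cite{Faraco,AFS}; we use it in the manner of the tensor power trick. Planar analogues of the inequality in step~1 appear in \cite{Astala,AIPS}. The use of adjoint solutions is due to \cite{FS}. The summation over balls and the use of Green's identity follow \cite{HW}. The convex truncation and the splittings behind \eqref{eqK} are taken from \cite{CTW}.

Section~\ref{secprelim} recalls standard facts. Sections~\ref{secint} and~\ref{secupper} prove Theorem~\ref{Thm1}, and Sections~\ref{secadj} and~\ref{secopt} prove Theorem~\ref{Thm2}. Sections~\ref{seccrit} and~\ref{seceval} compute the exponents.

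\section{Preliminaries}\label{secprelim}

Fix $0<\lambda\leq\Lambda$ with $\lambda I\leq A\leq\Lambda I$ on $\cA$. Constants $C,c>0$ depend on $n$, $\cA$ and any fixed exponents. Write $\T^n=\R^n/\mathbb Z^n$ and
\[
 F(H)=\min_{A\in\cA}A:H .
\]
This function is monotone, superadditive and positively homogeneous. Every $\cA$-field satisfies $F(-D^2u)\leq-L_Au$. For a given $u$, a measurable selection gives a field with equality. Hence $\kappa$, $\alpha$ and Theorems~\ref{Thm1} and~\ref{Thm2} depend only on $F$, and through Section~\ref{secopt} we assume that $\cA$ is convex.

If $H(x)$ is continuous on a compact subset of $\R^n$, or on $\T^n$, and $\varepsilon>0$, a partition of unity then gives a smooth $\cA$-field with
\begin{equation}\label{eqselect}
 A(x):H(x)\leq F(H(x))+\varepsilon .
\end{equation}

We use the comparison principle and the Krylov--Safonov Harnack inequality in $W^{2,n}_{\loc}$ \cite[Chapter~9]{GT}. They apply to $v-w$ wherever $F(-D^2v)=F(-D^2w)$, because there $L_A(v-w)=0$ for some $\cA$-field.

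For a ball $B$ and a bounded $f\geq0$, the problem
\[
 F(-D^2w)=f\ \text{ a.e. in }B,\qquad w=0\ \text{ on }\partial B
\]
has a unique solution $w=T_Bf\in W^{2,2n}_{\loc}(B)\cap C(\overline B)$. Since $F$ is concave, Caffarelli's estimate and the Aleksandrov estimate give
\begin{equation}\label{eqcaff}
 \norm{D^2T_{B_{4R}}f}_{L^{2n}(B_R)}\leq C\norm f_{L^{2n}(B_{4R})};
\end{equation}
see \cite[Theorem~7.1]{CC} and \cite{CCKS}. By comparison, $T_Bf$ is nonnegative, sublinear in $f$, and increasing in $f$ and $B$. Also $T_{B_R}1\leq CR^2$. For a smooth $\cA$-field, let $G_Bf$ be the solution of $L_Av=-f$ with zero boundary values. Then $G_Bf\leq T_Bf$.

Armstrong, Sirakov and Smart \cite[Theorem~3]{ASS} proved that there are a unique number $\alpha>-1$ and a solution of $F(-D^2\Phi)=0$ in $\R^n\setminus\{0\}$ such that, for all $t>0$,
\[
 \Phi(tx)=t^{-\alpha}\Phi(x),\quad \alpha\Phi>0\qquad(\alpha\ne0),
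 \qquad\qquad
 \Phi(tx)=\Phi(x)-\log t\qquad(\alpha=0).
\]
By the Evans--Krylov theorem, $\Phi$ is $C^2$ away from the origin.

Finally, put $\Psi(s)=\int_0^s\psi$. This is an increasing function comparable to $s^{1/P}\log^\gamma(e/s)$, and
\begin{equation}\label{eqlayer}
 \norm f_{X(\Omega)}=\int_0^\infty\Psi\big(|\{|f|>t\}|/|\Omega|\big)\,dt .
\end{equation}

\section{A Hessian integral inequality at the critical exponent}\label{secint}

Define
\[
 \ell(H)=\begin{cases}\lambda_{\max}(H),&F(H)\geq0,\\0,&F(H)<0.\end{cases}
\]
Since $F(H)\leq n\Lambda\,\lambda_{\max}(H)^+$, and $F(H)<0$ when $H$ is negative definite, we have $0\leq\ell(H)\leq|H|$ and $F^+\leq n\Lambda\ell$. The function $\ell$ is monotone, positively homogeneous and upper semicontinuous. For $1\leq p<\infty$, consider the inequality
\begin{equation}\label{eqone}
 \int_{\T^n}\ell(I+D^2\phi)^p\,dx\geq1\qquad\text{for all }\phi\in C^\infty(\T^n).
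\end{equation}

\begin{lemma}\label{lemiterate}
If \eqref{eqone} fails, there are $\phi_j\in C^\infty(\T^n)$, converging uniformly and in $W^{2,p}$, with $\norm{F(I+D^2\phi_j)^+}_{L^p}\to0$. Moreover, the maximum principle fails in $W^{2,p}$.
\end{lemma}

\begin{proof}
Choose $\phi$ and $\theta$ with $\norm{\ell(I+D^2\phi)}_{L^p}<\theta<1$, and put $\phi_1=\phi$. Suppose that $H=I+D^2\phi_j$ and $h=\ell(H)$ satisfy $\norm h_{L^p}<\theta^j$. For a bounded function $\chi$ on $\T^n$, set
\[
 J(\chi)=\int_{\T^n}\int_{\T^n}\ell\big(H(x)+\chi(x)D^2\phi(y)\big)^p\,dy\,dx .
\]
Take $\chi=h$. If $F(H(x))<0$, then $h(x)=0$ and the integrand vanishes. Otherwise $H(x)\leq h(x)I$, so the integrand is at most $h(x)^p\ell(I+D^2\phi(y))^p$. Thus $J(h)<\theta^{(j+1)p}$.

The mollifications of $h$ converge to $h$ boundedly almost everywhere. By upper semicontinuity and Fatou's lemma, one of them, called $\chi$, satisfies $J(\chi)<\theta^{(j+1)p}$. It also satisfies $\norm\chi_{L^p}<\theta^j$. For an integer $N$, put
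\[
 \phi_{j+1}(x)=\phi_j(x)+N^{-2}\chi(x)\phi(Nx).
\]
Then $I+D^2\phi_{j+1}=H(x)+\chi(x)(D^2\phi)(Nx)+O(1/N)$. For a continuous function in place of $\ell^p$, the integral over $\T^n$ converges to the corresponding double integral as $N\to\infty$. On bounded sets $\ell^p$ is a decreasing limit of continuous functions, so
\[
 \limsup_{N\to\infty}\int_{\T^n}\ell(I+D^2\phi_{j+1})^p\,dx\leq J(\chi).
\]
For large $N$ we therefore have $\norm{\ell(I+D^2\phi_{j+1})}_{L^p}<\theta^{j+1}$, and also
\[
 \norm{\phi_{j+1}-\phi_j}_{C^1}\leq\theta^j,\qquad
 \norm{D^2\phi_{j+1}-D^2\phi_j}_{L^p}\leq(1+\norm{D^2\phi}_{L^\infty})\theta^j.
\]
Induction and $F^+\leq n\Lambda\ell$ prove the first assertion.

The limit $\phi_\infty$ is continuous and satisfies $F(I+D^2\phi_\infty)\leq0$ almost everywhere. Hence $u=-|x|^2/2-N^{-2}\phi_\infty(Nx)$ satisfies $L_Au\geq0$ for some $\cA$-field. For large $N$, $u(0)>\max_{\partial B_1}u$.
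\end{proof}

\begin{lemma}\label{lemmeasure}
Assume \eqref{eqone}. Let $\Omega\subset B_R$ be open, and let $u\in W^{2,p}_{\loc}(\Omega)\cap C(\overline\Omega)$ satisfy $u\leq0$ on $\partial\Omega$. Then, for every $t>0$,
\begin{equation}\label{eqmeasure}
 t^p\,|\{u>2tR^2\}|\leq\int_{\{u>tR^2\}\cap\{F(-D^2u)>0\}}|D^2u|^p\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eqone} extends to $\phi\in W^{2,p}(\T^n)$. To see this, mollify $\phi$, pass to a subsequence whose Hessians converge almost everywhere with an $L^p$ majorant, and use upper semicontinuity. After scaling and periodic extension, we obtain
\begin{equation}\label{eqcompact}
 \int_{\R^n}\big[\ell(tI+D^2\phi)^p-t^p\big]\,dx\geq0
\end{equation}
for every compactly supported $\phi\in W^{2,p}(\R^n)$.

Put $v=u+t(|x|^2-2R^2)$ and $V=\{v>0\}$. Then
\[
 \{u>2tR^2\}\subset V\subset\{u>tR^2\}\Subset\Omega .
\]
Let $g$ be smooth and convex, with $g=0$ on $(-\infty,0]$ and $g'=1$ on $[\varepsilon,\infty)$. Since $v$ is bounded, the Gagliardo--Nirenberg inequality gives $Dv\in L^{2p}_{\loc}$. Thus $\phi=-g(v)$, extended by zero, belongs to $W^{2,p}(\R^n)$. Its Hessian vanishes almost everywhere outside $V$, and $D^2\phi\leq-g'(v)D^2v$ by convexity. Now \eqref{eqcompact} gives
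\[
 t^p|V|\leq\int_V\ell\big(tI-g'(v)D^2v\big)^p\,dx .
\]
At each point of $V$, $g'(v)=1$ for all small $\varepsilon$. By dominated convergence, the right side tends to $\int_V\ell(-D^2u-tI)^p$. This integrand is at most $|D^2u|^p$, and it vanishes unless $F(-D^2u)\geq n\lambda t$.
\end{proof}

\begin{proposition}\label{propkappa}
Inequality \eqref{eqone} holds if and only if $p\geq\kappa$. The maximum principle holds in $W^{2,\kappa}$. If $\kappa=n/2$, then $\alpha\geq0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemiterate} and~\ref{lemmeasure}, \eqref{eqone} is equivalent to the maximum principle in $W^{2,p}$. So it holds for $p>\kappa$ and fails for $p<\kappa$. For fixed $\phi$ the function $\ell(I+D^2\phi)$ is bounded, and we may let $p\downarrow\kappa$.

If $\alpha<0$, then $\Phi$ extends continuously to the origin and has a strict maximum there. Since $|D^i\Phi|\leq C|x|^{-\alpha-i}$ for $i\leq2$, it belongs to $W^{2,n/2}(B_1)$. Hence the maximum principle fails in $W^{2,n/2}$, and $\kappa>n/2$.
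\end{proof}

\section{Proof of the upper estimate}\label{secupper}

We first estimate the potentials of sets.

\begin{lemma}\label{leminf}
If $E\subset B_1$, then $\inf_{B_{1/16}}T_{B_4}\ind_E\leq C|E|^{1/\kappa}$.
\end{lemma}

\begin{proof}
Let $w=T_{B_4}\ind_E$. Lemma~\ref{lemmeasure} with $p=\kappa$, H\"older's inequality and \eqref{eqcaff} give
\[
 t^\kappa|\{w>32t\}|\leq\int_E|D^2w|^\kappa\,dx
 \leq|E|^{1-\kappa/(2n)}\norm{D^2w}_{L^{2n}(B_1)}^\kappa\leq C|E| .
\]
If $32t<\inf_{B_{1/16}}w$, the left side is at least $t^\kappa|B_{1/16}|$.
\end{proof}

\begin{lemma}\label{lempotential}
Let $B$ be a ball of radius $R$, $E\subset B$, $x\in B$, and $r_j=2R\,4^{-j}$. Then
\begin{equation}\label{eqpotential}
 T_B\ind_E(x)\leq C\sum_{j\geq0}r_j^2\Big(\frac{|E\cap B_{r_j}(x)|}{r_j^n}\Big)^{1/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v_j=T_{B_{4r_j}(x)}\ind_{E\cap B_{r_j}(x)}$. Then $T_B\ind_E\leq v_0$ in $B$, and $v_j(x)\leq Cr_j^2\to0$. In $B_{r_j}(x)$ we have $0\leq v_j-v_{j+1}\leq v_j$. In $B_{r_j/4}(x)$ the two functions solve the same equation. Harnack's inequality gives
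\[
 v_j(x)-v_{j+1}(x)\leq C\inf_{B_{r_j/16}(x)}v_j .
\]
Apply Lemma~\ref{leminf} after scaling, and sum over $j$.
\end{proof}

\begin{proposition}\label{propsets}
If $B$ has radius $R$ and $E\subset B$, then $T_B\ind_E\leq CR^2\Psi(|E|/|B|)$.
\end{proposition}

\begin{proof}
Let $R=1$ and $s=|E|/|B|>0$. The terms of \eqref{eqpotential} with $r_j^n\leq s$ add up to at most $Cs^{2/n}$. The other terms add up to at most
\[
 Cs^{1/\kappa}\sum_{r_j^n>s}r_j^{2-n/\kappa}.
\]
This is bounded by $Cs^{1/\kappa}$, $Cs^{2/n}$ or $Cs^{2/n}\log(e/s)$, according as $\kappa>n/2$, $\kappa<n/2$ or $\kappa=n/2$. Only the case $\kappa=n/2$, $\alpha>0$ remains.

Translate the point of evaluation to the origin. Then $E\subset B_2$, and it suffices to bound $T_{B_8}\ind_E(0)$. Let $0<r\leq2$ and $S\subset B_r$, and put
\[
 w=T_{B_8}\ind_S,\qquad M=\max_{\partial B_{2r}}w .
\]
Comparison with a multiple of $\Phi$ gives $w(y)\leq CM(r/|y|)^\alpha$ in $B_8\setminus B_{2r}$. Hence there is a fixed $N>2$ such that $w\leq M/2$ on $\partial(B_8\cap B_{Nr})$. With $z=T_{B_{Nr}}\ind_S$, we get $w\leq z+M/2$ in $B_8\cap B_{Nr}$. It follows that $M\leq2\max_{\partial B_{2r}}z$, and
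\[
 w(0)\leq z(0)+\max_{\partial B_{2r}}z .
\]
In particular $w(0)\leq Cr^2$. If $S\subset B_r\setminus B_{r/2}$, the origin and $\partial B_{2r}$ are at distance at least $r/2$ from $S$. At these points the series \eqref{eqpotential} for $z$ has a bounded number of nonzero terms, each at most $C|S|^{2/n}$. Thus $w(0)\leq C|S|^{2/n}$.

Let $J\geq1$ be least with $2^{-Jn}\leq s$. Split $E$ into its parts $E_1,\ldots,E_J$ in the first $J$ dyadic annuli of $B_2$ and its part in $B_{2^{1-J}}$. Sublinearity and H\"older's inequality give
\[
 T_{B_8}\ind_E(0)\leq Cs^{2/n}+C\sum_{j=1}^J|E_j|^{2/n}\leq CJ^{1-2/n}s^{2/n}.
\]
Since $J\leq C\log(e/s)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
A bounded $f\geq0$ satisfies $f\leq\varepsilon\sum_{i\geq0}\ind_{\{f>i\varepsilon\}}$. Apply sublinearity and Proposition~\ref{propsets}, and let $\varepsilon\downarrow0$. By \eqref{eqlayer},
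\begin{equation}\label{eqT}
 T_Bf\leq CR^2\norm f_{X(B)}
\end{equation}
on a ball of radius $R$.

Subtracting a constant, assume $u\leq0$ on $\partial\Omega$. Put $f=F(-D^2u)^+\leq(L_Au)^-$, extended by zero. We may assume that $f\in X(\Omega)$, and then $f\in L^{\kappa,1}\subset L^\kappa$.

Suppose first that $\Omega\subset B_R$. Set
\[
 f_N=\min\{f,N\},\qquad w_N=T_{B_{4R}}f_N,\qquad E_N=\{f>N\}.
\]
Superadditivity gives $F(-D^2(u-w_N))\leq f-f_N$, which vanishes outside $E_N$. Fix $t>0$ and let $Z$ be the compact set $\{u\geq tR^2\}\subset\Omega$. Lemma~\ref{lemmeasure} gives
\[
 t^\kappa|\{u-w_N>2tR^2\}|
 \leq C\int_{E_N\cap Z}|D^2u|^\kappa\,dx+C\int_{E_N}|D^2w_N|^\kappa\,dx .
\]
The first integral tends to zero as $N\to\infty$. For the second, use \eqref{eqcaff} and $\int f_N^{2n}\leq N^{2n-\kappa}\int f^\kappa$:
\[
 \int_{E_N}|D^2w_N|^\kappa\,dx
 \leq C\big(N^\kappa|E_N|\big)^{1-\kappa/(2n)}\Big(\int f^\kappa\,dx\Big)^{\kappa/(2n)}\longrightarrow0 .
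\]
The bound \eqref{eqT} for $w_N$ is independent of $N$. Since $u$ is continuous and $t$ is arbitrary,
\begin{equation}\label{eqball}
 \sup_\Omega u\leq CR^2\norm f_{X(B_{4R})}.
\end{equation}

For general $\Omega$, suppose $M=\sup_\Omega u>0$. Let $x_0\in\Omega$ and $R=\Theta|\Omega|^{1/n}$, with $\Theta\geq1$ so large that $|B_{4R}|\geq|\Omega|$. The function $\tilde u=u-M|x-x_0|^2/R^2$ is nonpositive on the boundary of $\Omega\cap B_R(x_0)$, and
\[
 F(-D^2\tilde u)^+\leq f+2n\Lambda MR^{-2}.
\]
By \eqref{eqball} and \eqref{eqlayer},
\[
 u(x_0)\leq CR^2\norm f_{X(\Omega)}+CM\Psi\big(|\Omega|/|B_{4R}|\big).
\]
Fix $\Theta$ so that the last term is at most $M/2$. Taking the supremum over $x_0$ proves \eqref{eqmain}.
\end{proof}

\section{Concentration of adjoint solutions}\label{secadj}

An \emph{adjoint pair} consists of a smooth $\cA$-field $A$ on $\R^n$ and a smooth function $\mu>0$ with $\sum D_{ij}(a_{ij}\mu)=0$ in $\R^n$. Write $\mu(E)=\int_E\mu$. Translations and dilations preserve adjoint pairs. By the Fredholm alternative and the strong maximum principle, every smooth periodic $A$ has a periodic $\mu$ of mean one. For $s>0$, define
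\[
 \omega(s)=\sup\frac{\mu(E)}{\mu(Q)},
\]
where the supremum is over all adjoint pairs, all cubes $Q$ parallel to the axes, and all $E\subset Q$ with $|E|\leq s|Q|$. Clearly $\min\{s,1\}\leq\omega(s)\leq1$. Let $Q_0$ be the cube inscribed in $B_1$.

\begin{lemma}\label{lemgreen}
For every adjoint pair and every $E\subset Q_0$,
\begin{equation}\label{eqgreen}
 \mu(E)\leq C\mu(Q_0)\inf_{B_1}G_{B_4}\ind_E .
\end{equation}
Consequently $\omega(s)\leq Cs^{1/\kappa}$.
\end{lemma}

\begin{proof}
We first recall the doubling argument of \cite{FS}. For $\zeta=(1-|x|^2)_+^\beta$, in $B_1$ we have
\[
 L_A\zeta=2\beta(1-|x|^2)^{\beta-2}\big[2(\beta-1)Ax\cdot x-(1-|x|^2)\tr A\big].
\]
For a fixed large $\beta$, this is nonnegative outside $B_{1/4}$ and at least $c$ on $B_{1/2}\setminus B_{1/4}$. Since $\int\mu L_A\zeta=0$, we get $\mu(B_{1/2})\leq C\mu(B_{1/4})$. Scaling and iteration give $\mu(B_4)\leq C\mu(Q_0)$.

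Let $v=G_{B_4}\ind_E$ and $M=\min_{\partial B_2}v$. The minimum principle gives $M\leq\inf_{B_1}v$. Harnack's inequality gives $v\leq CM$ on $\partial B_2$. Hence, by comparison,
\[
 z=CM(16-|x|^2)-v\geq0\qquad\text{in }B_4\setminus B_2 .
\]
Since $z=0$ on $\partial B_4$, its outer normal derivative is nonpositive there. Green's identity gives
\[
 \mu(E)-2CM\int_{B_4}\mu\tr A\,dx=\int_{B_4}\mu L_Az\,dx
 =\int_{\partial B_4}\mu\,(A\nu\cdot\nu)\,z_\nu\,dS\leq0 .
\]
This proves \eqref{eqgreen}. The last assertion follows from Lemma~\ref{leminf} and scaling.
\end{proof}

\begin{lemma}\label{lemdual}
If $\omega(s)\leq Cs^{1/p}$ for all $s$, and $q>p$, then
\begin{equation}\label{eqdual}
 F(H)\leq C'\norm{F(H+D^2\phi)^+}_{L^q(\T^n)}
\end{equation}
for all symmetric matrices $H$ and all $\phi\in C^\infty(\T^n)$.
\end{lemma}

\begin{proof}
Put $g=F(H+D^2\phi)^+$. Choose a periodic $A$ by \eqref{eqselect} for $H+D^2\phi$, and let $\mu$ be its periodic adjoint solution of mean one. Then
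\[
 F(H)\leq\int_{\T^n}\mu\,A:H\,dx=\int_{\T^n}\mu\,A:(H+D^2\phi)\,dx\leq\int_{\T^n}\mu g\,dx+\varepsilon .
\]
By Chebyshev's inequality, $\mu(\{g>t\})\leq C\min\{1,(\norm g_{L^q}/t)^{q/p}\}$. Integrate in $t$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proposition}\label{propextremal}
For every $s_0\in(0,1)$ there is a smooth $\cA$-field on $\R^n$ with the following property. For each $s\in(s_0,1)$, some $E\subset B_1$ satisfies
\[
 |E|\leq s|B_1|,\qquad \inf_{B_1}G_{B_4}\ind_E\geq cs^{1/\kappa}.
\]
The constant $c$ is independent of $s_0$.
\end{proposition}

\begin{proof}
Let $s,t\in(0,1)$ and $E\subset Q$, with $|E|\leq st|Q|$. Let $E'$ be the union of the maximal dyadic subcubes of $Q$ in which $E$ has density greater than $t$. These cubes cover almost all of $E$, and the density in each is at most $2^nt$. Therefore, for every adjoint pair,
\begin{equation}\label{eqCZ}
 |E'|\leq s|Q|,\qquad \mu(E)\leq\omega(2^nt)\,\mu(E').
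\end{equation}
In particular, $\omega(st)\leq\omega(2^nt)\,\omega(s)$.

We claim that $\omega(2^nt)\geq t^{1/\kappa}$ for all $t\in(0,1)$. Suppose this fails for some $t$. Then $\kappa>1$, and $\omega(2^nt)\leq t^{1/p}$ for some $p\in(1,\kappa)$. Iteration gives $\omega(t^j)\leq t^{(j-1)/p}$, so $\omega(s)\leq Cs^{1/p}$ for all $s$. For $q\in(p,\kappa)$, inequality \eqref{eqdual} with $H=I$ contradicts Lemma~\ref{lemiterate}. This proves the claim.

We can thus choose an adjoint pair and $E_0\subset Q_0$ with
\[
 |E_0|\leq s_0|Q_0|,\qquad \mu(E_0)\geq cs_0^{1/\kappa}\mu(Q_0).
\]
Given $s\in(s_0,1)$, apply \eqref{eqCZ} to $E_0$ with $t=s_0/s$. The upper bound for $\omega$ in Lemma~\ref{lemgreen} gives a set $E$ with $|E|\leq s|Q_0|$ and
\[
 \mu(E)\geq c(s/s_0)^{1/\kappa}\mu(E_0)\geq cs^{1/\kappa}\mu(Q_0).
\]
Now apply \eqref{eqgreen}.
\end{proof}

\section{Optimality of the norm}\label{secopt}

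\begin{proposition}\label{proplower}
For every $s_0\in(0,1)$ there is a smooth $\cA$-field such that
\begin{equation}\label{eqlower}
 \sup\big\{G_{B_1}\ind_E(0):E\subset B_1,\ |E|\leq s|B_1|\big\}\geq c\,\Psi(s)\qquad(s_0<s\leq1),
\end{equation}
with $c$ independent of $s_0$.
\end{proposition}

\begin{proof}
The left side increases with $s$, so it suffices to treat $s_0<s<s_1$ for a fixed small $s_1$. If $\kappa>n/2$, rescale Proposition~\ref{propextremal}. If $\kappa<n/2$, then $n\geq3$; take constant coefficients and a ball $E$ centered at the origin.

Suppose $\kappa=n/2$ and $\alpha>0$. For $j\geq2$, put $x_j=2^{-j}e_1$ and $r_j=2^{-j}/32$. The balls $B_{8r_j}(x_j)$ are disjoint. Let $J(s)$ be the largest $j$ with $r_j^n>s$. It is comparable to $\log(e/s)$.

In each $B_{4r_j}(x_j)$ with $j\leq J(s_0)$, place a rescaled copy of the field from Proposition~\ref{propextremal}, with parameter $s_0/J(s_0)$. Use cutoffs in $B_{8r_j}(x_j)$ to join these copies to a constant matrix of $\cA$.

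Given $s$, write $J=J(s)$. For $2\leq j\leq J$, the number $s/(Jr_j^n)$ lies in $(s_0/J(s_0),1)$. Hence there is $E_j\subset B_{r_j}(x_j)$ with $|E_j|\leq s|B_1|/J$ and
\[
 G_{B_1}\ind_{E_j}\geq cr_j^2\Big(\frac s{Jr_j^n}\Big)^{2/n}=c(s/J)^{2/n}
 \qquad\text{in }B_{r_j}(x_j).
\]
For a fixed large $\beta$, the function $|x-x_j|^{-\beta}-(64r_j)^{-\beta}$ is a subsolution in $B_{64r_j}(x_j)\setminus B_{r_j}(x_j)\subset B_1$. Comparison with a multiple of it gives $G_{B_1}\ind_{E_j}(0)\geq c(s/J)^{2/n}$. Summing over $j$ gives the lower bound $cJ^{1-2/n}s^{2/n}$ for $E=\bigcup E_j$.

Finally, suppose $\kappa=n/2$ and $\alpha=0$. Then $\Phi=-\log|x|+O(1)$ and $|D\Phi|\leq C/|x|$. For a small $r_0$, use \eqref{eqselect} to choose $A$ with $-L_A\Phi\leq1$ on $\overline{B_1}\setminus B_{r_0}$. For $\tau\geq1$, let $g$ be smooth and concave, with $|g''|\leq C$, equal to the identity on $(-\infty,\tau]$ and constant on $[\tau+1,\infty)$.

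The function $v=g(\Phi)$ is constant in $B_{ce^{-\tau}}$. As long as $ce^{-\tau}\geq r_0$, the chain rule gives
\[
 -L_Av\leq1+Ce^{2\tau}\ind_{B_{Ce^{-\tau}}}\qquad\text{in }B_1 .
\]
Since $v(0)\geq\tau$ and $v\leq C$ on $\partial B_1$, comparison yields
\[
 \tau\leq C+Ce^{2\tau}G_{B_1}\ind_{B_{Ce^{-\tau}}}(0).
\]
Choose $\tau$ with $Ce^{-\tau}=s^{1/n}$. If $s_1$ is small and $r_0$ is small in terms of $s_0$, this proves \eqref{eqlower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Take the field from Proposition~\ref{proplower}, and let $\mathcal G$ be its Green's function in $B_1$ with pole at the origin. There is $\tilde f\geq0$, equimeasurable with $|f|$, such that $\int\mathcal G\tilde f=\int\mathcal G^*f^*$; see \cite[Chapter~2, Theorem~2.6]{BS}. Put $u=G_{B_1}\tilde f$ and $s(t)=|\{|f|>t\}|/|B_1|$. Then $L_Au=-\tilde f$, and \eqref{eqlower} gives
\[
 u(0)=\int_0^\infty\int_0^{s(t)|B_1|}\mathcal G^*(r)\,dr\,dt
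 \geq c\int_{\{s(t)>s_0\}}\Psi(s(t))\,dt .
\]
By \eqref{eqlayer}, the last integral is at least $\frac12\norm f_{X(B_1)}$ for small $s_0$.

If \eqref{eqmax} holds in a rearrangement invariant Banach function space $Y$, we conclude that $\norm f_{X(B_1)}\leq C\norm f_Y$ for bounded $f$. Truncation extends this to all $f\in Y$.
\end{proof}

\section{Two criteria for the critical exponent}\label{seccrit}

Let $\sigma_j(H)$ be the elementary symmetric functions of the eigenvalues of $H$, and let $\G_k$ be the closure of $\{\sigma_1>0,\ldots,\sigma_k>0\}$. Fix $1\leq k<n$ and $k<p<k+1$. For $H\in\G_k$, the $k$th largest eigenvalue $b$ is nonnegative, and it is positive if $H$ has a negative eigenvalue \cite[Lemma~2.1]{CTW}. Following \cite{CTW}, set
\[
 Q_{n,k,p}(H)=(-1)^k\sum_{j=0}^n\frac{(-1)^j\sigma_j(H)\,b^{p-j}}{p-j},
\]
with value zero if $b=0$. Let $\mathcal Z$ be the set of $z\in C^{1,1}(\overline{B_1})$ that vanish on $\partial B_1$ and satisfy $D^2z\in\G_k$ almost everywhere. We quote two results.
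\begin{itemize}
\item[(a)] \cite[Propositions~3.2 and~4.2]{CTW}. On $\G_k$, the function $Q_{n,k,p}$ is continuous, homogeneous of degree $p$, and at most $C\sigma_k^{p/k}$. For $z\in\mathcal Z$,
\[
 \int_{B_1}Q_{n,k,p}(D^2z)\,dx\geq c\int_{\partial B_1}z_\nu^p\,dS .
\]
\item[(b)] \cite{JW}, in the form \cite[(5.1)]{CTW}. If $h\in C^\infty(\overline{B_1})$ is positive on $\partial B_1$ and $\tau>0$, there is $z\in\mathcal Z$ with $z\leq h$ and $\sigma_k(D^2z)=\tau^k$ in $\{z<h\}$.
\end{itemize}
The next lemma is the obstacle argument of \cite{CTW}. We retain the boundary term, which removes the restriction $p>n/2$.

\begin{lemma}\label{lemupper}
If $Q_{n,k,p}(H)<0$ for every nonzero $H\in\G_k$ with $F(H)\leq0$, then $\kappa\leq p$.
\end{lemma}

\begin{proof}
By compactness and homogeneity, $Q_{n,k,p}\leq C(F^+)^p$ on $\G_k$. Let $u\in C^\infty(\overline{B_1})$ be negative on the boundary, and take $z$ from (b) with $h=-u$. Almost everywhere on the contact set, $D^2z\leq-D^2u$. Thus (a) gives
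\[
 \int_{\partial B_1}z_\nu^p\,dS\leq C\norm{F(-D^2u)^+}_{L^p(B_1)}^p+C\tau^p .
\]
Since $\Delta z\geq0$,
\[
 \int_{B_1}u\leq\int_{B_1}(-z)=\int_{B_1}\frac{1-|x|^2}{2n}\Delta z\leq\frac1{2n}\int_{\partial B_1}z_\nu\,dS .
\]
Letting $\tau\downarrow0$, we obtain $\int_{B_1}u\leq C\norm{F(-D^2u)^+}_{L^p(B_1)}$.

If $p<\kappa$, take $\phi_j$ from Lemma~\ref{lemiterate} and put
\[
 u_j=(1-|x|^2)/2-\varepsilon-N^{-2}\phi_j(Nx).
\]
For a fixed small $\varepsilon$ and a fixed large $N$, these functions are negative on $\partial B_1$ and have integrals at least $c$. But $F(-D^2u_j)^+\to0$ in $L^p$, a contradiction.
\end{proof}

For the lower bound, we identify a vector with the diagonal matrix that has those entries.

\begin{lemma}\label{lemlower}
Let $\cA$ be rotation invariant and $p>\kappa$. There is a continuous rotation invariant function $U$ on symmetric matrices, with $c(F^+)^p\leq U\leq(F^+)^p$, that has the following properties.
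\begin{itemize}
\item[(i)] Let $\xi,\eta\in\R^n$, with $\xi_i(\xi_i-\eta_i)>0$ whenever $\xi_i\neq0$. Let $\xi^{(i)}$ be $\xi$ with its $i$th entry replaced by $\eta_i$. Then
\[
 \sum_{\xi_i\neq0}\frac{\xi_i}{\xi_i-\eta_i}\big(U(\xi)-U(\xi^{(i)})\big)\leq pU(\xi).
\]
\item[(ii)] If $Y=\diag(y_i)>0$, $v_i=\sqrt{y_i}$ and $r>0$, then
\[
 r\big(U(Y)-U(Y-v\otimes v/r)\big)\leq pU(Y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
A finite laminate with barycenter $H$ is a probability measure obtained from $\delta_H$ by finitely many mean-preserving splittings along symmetric rank-one lines. Let $U(H)$ be the infimum of $\int(F^+)^p\,d\nu$ over these measures $\nu$. Then $U$ is rotation invariant, homogeneous of degree $p$, and convex along rank-one lines. It is therefore locally Lipschitz.

For each such $\nu$ there are $\phi\in C_c^\infty(B_1)$ for which the average of $(F(H+D^2\phi)^+)^p$ over $B_1$ is arbitrarily close to $\int(F^+)^p\,d\nu$; see \cite[Proposition~2.3]{AFS} and \cite[Lemma~11.1]{CTW}. Fill the unit cube, up to a set of small measure, with finitely many disjoint balls carrying rescaled copies of $\phi$. Lemmas~\ref{lemgreen} and~\ref{lemdual} then give $U\geq c(F^+)^p$.

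For (i), regard $U$ as a function of the nonzero entries of $\xi$. At a point of differentiability, separate convexity gives
\[
 U(\xi)-U(\xi^{(i)})\leq(\xi_i-\eta_i)\,\partial_iU(\xi).
\]
Multiply by $\xi_i/(\xi_i-\eta_i)$, sum, and use Euler's identity. Such points are dense, so (i) follows by continuity.

For (ii), assume by density that the $y_i$ are distinct and that the restriction of $U$ to diagonal matrices is differentiable at $Y$. The eigenvalues of $Y+tv\otimes v$ are $y_i(1+t)+O(t^2)$. Hence the convex function $t\mapsto U(Y+tv\otimes v)$ has derivative $pU(Y)$ at zero. Its tangent line inequality at $t=-1/r$ is (ii).
\end{proof}

We combine this lemma with an elementary fact. A tridiagonal matrix $K$ with negative entries next to the diagonal has real eigenvalues, and the smallest has a positive left eigenvector. Pairing with that vector shows that
\begin{equation}\label{eqperron}
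 Kh\leq ph,\quad h\geq0,\quad h\neq0
 \quad\Longrightarrow\quad \lambda_{\min}(K)\leq p .
\end{equation}

\section{Evaluation of the critical exponent}\label{seceval}

For a rotation invariant class, $F(H)$ is the minimum of $\sum a_i\lambda_i(H)$ over the eigenvalue lists $(a_i)$ of matrices in $\cA$, taken in all orders. Substituting a radial power or logarithm for $\Phi$ gives
\begin{equation}\label{eqalpha}
 \alpha+2=\min_{A\in\cA}\frac{\tr A}{\lambda_{\max}(A)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Let $\kappa_0\in[1,n)$ be the asserted value. Take a noninteger $p\in(\kappa_0,n)$ and put $k=\lfloor p\rfloor$. For $\mathcal T_\delta$, the hypothesis of Lemma~\ref{lemupper} follows from \cite[Proposition~6.4]{CTW}. For $\mathcal E_\rho$, it is established in the proof of \cite[Proposition~8.3]{CTW}. That proposition is stated for $p>\max\{\kappa_0,n/2\}$, but its proof combines Lemma~7.1 and Propositions~7.3 and~8.2 there, and uses only $p>\kappa_0$. Hence $\kappa\leq\kappa_0$.

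Conversely, let $p>\kappa$. For $\mathcal E_\rho$, fix $1\leq m<d\leq n$ and $a=(d-m)/(m\rho)$. For $\mathcal T_\delta$, take $d=n$, $m=1$ and $a=(n-1)\delta/[1-(n-1)\delta]$. Let $H_j$ be diagonal, with $j$ entries equal to $-a$, with $d-j$ entries equal to $1$, and with zeros elsewhere. In both cases $F(H_0)>0$ and $F(H_m)=0$. So the numbers $h_j=U(H_j)\geq0$ satisfy $h_0>0$ and $h_m=0$.

Apply Lemma~\ref{lemlower}(i) to $H_j$, exchanging the values $1$ and $-a$. The result is $K_{d,m}(a)h\leq ph$. By \eqref{eqperron}, $p\geq\kappa_{d,m}(\rho)$ for $\mathcal E_\rho$, and $p\geq n/(1+a)=\kappa_0$ for $\mathcal T_\delta$. Thus $\kappa\geq\kappa_0$.

Finally, \eqref{eqalpha} gives $\alpha=n/\kappa-2$ for $\mathcal T_\delta$ and $\alpha=(n-1)/\rho-1$ for $\mathcal E_\rho$. This determines $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm4}]
Inequality \eqref{eqthree} always holds at $p=1$, and it fails near $p=3$, uniformly on $\cA$. By compactness there is a largest value $r\in[1,3)$ for which it holds. Define
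\[
 q_p(x,y)=(2-p)(3-p)+p(3-p)(x+y)+p(p-1)xy .
\]
For $1<p<3$, put $\tau_p=(3-p)/(p-1)$ and $\beta_p=2\tau_p/[p(p-1)]$. Expansion gives
\[
 q_p(x,y)=p(p-1)\big[(x+\tau_p)(y+\tau_p)-\beta_p\big].
\]
Let $\mathcal C_p$ be the set where $x,y>-\tau_p$ and $q_p(x,y)\geq0$. By the arithmetic--geometric mean inequality,
\begin{equation}\label{eqmin}
 \min_{\mathcal C_p}(a_1x+a_2y+a_3)=2\sqrt{\beta_pa_1a_2}-\tau_p(a_1+a_2)+a_3,
\end{equation}
and the minimum is attained where $q_p=0$. Multiplication by $p-1$ shows that this minimum is nonpositive exactly when \eqref{eqthree} holds.

We first prove $\kappa\leq r$. Let $p\in(r,3)$ be a noninteger and $k=\lfloor p\rfloor$. Suppose $H\in\G_k$ is nonzero and $F(H)\leq0$. Then $H$ has a negative eigenvalue, so we may normalize its $k$th largest eigenvalue to one. Call the other two eigenvalues $x,y$. Direct substitution gives
\[
 Q_{3,k,p}(H)=\frac{q_p(x,y)}{|p(p-1)(p-2)(p-3)|}.
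\]
At least one of $x,y$ exceeds $-\tau_p$. Indeed, if $k=1$, then $x+y\geq-1$ and $\tau_p>1$. If $k=2$, one of them is at least one. Hence $q_p(x,y)\geq0$ would put $(x,y)$ in $\mathcal C_p$. Since $p>r$, \eqref{eqmin} would then give $F(H)>0$. Thus $Q_{3,k,p}(H)<0$, and Lemma~\ref{lemupper} applies.

To prove $\kappa\geq r$, assume $r>1$ and let $p>\kappa$. By \eqref{eqmin}, there is $(x,y)\in\mathcal C_r$ with $q_r(x,y)=0$ and $F(x,y,1)\leq0$. Then $U(x,y,1)=0$, and by symmetry we may assume $x<0$.

Suppose $y>0$. Put $\eta=rxy/(r-3)>0$ and $Y=\diag(\eta,1,1)$, and let $\chi(t)=\det(tI-Y)$. With $v$ as in Lemma~\ref{lemlower}(ii), the characteristic polynomial of $Y-v\otimes v/r$ is
\[
 \frac{t\chi'(t)+(r-3)\chi(t)}r
 =(t-1)\Big(t^2-\frac{(r-1)\eta+r-2}r\,t+\frac{(r-3)\eta}r\Big).
\]
Because $q_r(x,y)=0$, this equals $(t-1)(t-x)(t-y)$. The lemma gives $rU(Y)\leq pU(Y)$. Since $U(Y)>0$, we get $r\leq p$.

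Suppose $y\leq0$. Put $h_0=U(1,1,1)>0$ and $h_1=U(x,1,1)$. Lemma~\ref{lemlower}(i) gives
\[
 \frac3{1-x}(h_0-h_1)\leq ph_0,\qquad
 \frac{-x}{1-x}(h_1-h_0)+\frac2{1-y}h_1\leq ph_1 .
\]
This is $Kh\leq ph$ for a $2\times2$ matrix with
\[
 \det(K-tI)=\frac{q_t(x,y)}{(1-x)(1-y)} .
\]
Thus $r$ is an eigenvalue of $K$, and we check that it is the smaller one. We have $\beta_r=(x+\tau_r)(y+\tau_r)<\tau_r^2$, which forces $r<2$. Also
\[
 x,\ y\geq\beta_r/\tau_r-\tau_r=(r-2)/r>-1 .
\]
Hence $q_2(x,y)=2[(1+x)(1+y)-1]<0$, so the eigenvalues lie on opposite sides of $2$. Therefore $r=\lambda_{\min}(K)$, and \eqref{eqperron} gives $r\leq p$. Letting $p\downarrow\kappa$ completes the proof.
\end{proof}

The intermediate logarithmic power does occur. Let $\cA$ consist of the $3\times3$ matrices with eigenvalues $\rho,\rho,1$, where $\rho=(3+2\sqrt2)/2$. At $p=3/2$, inequality \eqref{eqthree} is an equality for $a_3=1$ and fails for $a_3=\rho$. Its right side minus its left side is strictly convex on $[1,9/4]$, concave on $[9/4,3]$, nonpositive at $1$ and positive at $3$. It therefore fails for all $p>3/2$, and $\kappa=3/2$. By \eqref{eqalpha}, $\alpha=1/\rho>0$, so $\gamma=1/3$.

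\end{document}
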